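\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\fz}{\mathfrak{f}_z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf The covariance equation of 1D log-gas dynamics:\\[1mm]
a short proof and a correction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
We study the macroscopic fluctuations of Dyson's Brownian motion with parameter
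$\beta\ge1$ and convex potential $V$. Unterberger stated a transport equation for the
Stieltjes transform of their space-time covariance kernel. We show by examples that its sign
must be reversed and that a term must be added when $V$ is not quadratic. We prove the
corrected equation under weaker hypotheses, directly from It\^o's formula and one energy
inequality. We also give a short proof of his regularity theorem for the limiting density,
in a stronger form: for polynomial $V$, the density is $\frac13$-H\"older at every positive time.
\end{quote}

\noindent{\bf Keywords:} Dyson's Brownian motion, log-gas, fluctuations, Stieltjes transform,
energy estimate.

\smallskip\noindent{\bf Mathematics Subject Classification:} 60B20; 60F05; 60K35.

\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}

Fix $\beta\ge1$ and a convex potential $V\in C^6(\R)$. The log-gas dynamics is the system
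\begin{equation}\label{eq:SDE}
d\lambda^i_t=\frac1{\sqrt N}\,dW^i_t-V'(\lambda^i_t)\,dt
+\frac{\beta}{2N}\sum_{j\ne i}\frac{dt}{\lambda^i_t-\lambda^j_t},\qquad i=1,\dots,N,
\end{equation}
where the $W^i$ are independent Brownian motions, independent of the initial positions.
We write
\[
X^N_t:=\frac1N\sum_i\delta_{\lambda^i_t},\qquad
Df(x,y):=\frac{f(x)-f(y)}{x-y}=\int_0^1f'(y+\theta(x-y))\,d\theta .
\]
With $\kappa:=\frac12(1-\frac\beta2)$, It\^o's formula reads, after symmetrizing the double sum,
\begin{equation}\label{eq:Ito}
d\langle X^N_t,f\rangle=\Big(\frac\beta4\langle X^N_t\otimes X^N_t,Df'\rangle
-\langle X^N_t,V'f'\rangle+\frac\kappa N\langle X^N_t,f''\rangle\Big)dt
+\frac1{N^{3/2}}\sum_if'(\lambda^i_t)\,dW^i_t .
\end{equation}

The model goes back to Dyson \cite{Dys}. Its mean-field limit was obtained by Rogers and Shi
\cite{RS} for quadratic $V$, and by Li, Li and Xie \cite{LLX} in general; see also
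\cite[\S2]{HL}. We take from these works the two facts which define our objects.
\begin{itemize}
\item[(i)] System \eqref{eq:SDE} has a unique strong solution, defined for all times.
\item[(ii)] Suppose that the initial positions lie in a fixed bounded interval with
probability tending to $1$, and that $X^N_0$ converges in law to a deterministic measure
$X_0$. Then $X^N_t$ converges weakly, in probability, to $X_t$, the weakly continuous
solution of the {\em McKean--Vlasov equation}
\begin{equation}\label{eq:MKV}
\frac d{dt}\langle X_t,f\rangle=\frac\beta4\langle X_t\otimes X_t,Df'\rangle
-\langle X_t,V'f'\rangle,\qquad f\in C_c^\infty(\R).
\end{equation}
\end{itemize}

Let $\fz(x):=(x-z)^{-1}$, let $\St\gamma(z):=\langle\gamma,\fz\rangle$ be the Stieltjes
transform of $\gamma$, and put $U_t:=\St X_t$. We have
\begin{equation}\label{eq:fz}
\fz'=-\partial_z\fz,\qquad D\fz=-\fz\otimes\fz .
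\end{equation}
For polynomial $V$, these identities turn \eqref{eq:MKV} into the Burgers equation
\begin{equation}\label{eq:Burgers}
\partial_tU_t=\partial_z\Big(\frac\beta4U_t^2+V'U_t+T_t\Big),\qquad
T_t(z):=\langle X_t,DV'(z,\cdot)\rangle .
\end{equation}

The {\em fluctuation process} $Y$ is the limit in law of $Y^N:=N(X^N-X)$. For quadratic $V$ it
was constructed by Israelsson \cite{Isr}, and Bender \cite{Ben} computed its covariance.
Unterberger constructed it for convex $V\in C^{11}$ in \cite{Unt1}. In \cite{Unt2} he studied
the kernels
\begin{equation}\label{eq:g}
g^{\eps_1,\eps_2}(t_1,x_1;t_2,x_2):=\lim_{b\to0^+}
\Cov\big(\St Y_{t_1}(x_1+\II\eps_1b),\,\St Y_{t_2}(x_2+\II\eps_2b)\big),\qquad\eps_1,\eps_2=\pm,
\end{equation}
where $\Cov$ is complex bilinear and the limit is one of distributions. By Plemelj's formula
they determine $\Cov(Y_{t_1}(x_1),Y_{t_2}(x_2))$. By symmetry it is enough to consider
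$t_1\ge t_2$, as is done in \cite{Unt2}.

\subsection{Main results}

We revisit two theorems of \cite{Unt2}, whose numbers and formulas we quote from the arXiv
text. The second is the main result of that paper and our main object. Neither of our two
theorems uses the other.

\medskip\noindent{\bf (A)} Theorem 2.1 of \cite{Unt2} says that, for a strictly convex
polynomial $V$, continuity of $U_0$ up to the real axis is inherited by $U_t$. Theorem
\ref{th:reg} below shows that $U_t$ is $\frac13$-H\"older up to the real axis for every $t>0$
and every compactly supported $X_0$. For quadratic $V$ this is due to Biane \cite{Bia}, from
whom we take the idea of bounding $|U_t'|$ by $(\Im U_t)^{-2}$. Pesce \cite{Pes} recently
obtained the exponent $\frac13$ for the density, for Lipschitz drifts and almost every time.

\medskip\noindent{\bf (B)} Theorem 3.1 of \cite{Unt2} is the equation
\begin{equation}\label{eq:printed}
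\partial_{t_1}g^{+,\pm}=\sigma\,\partial_{x_1}\Big(\Big(\frac\beta2U_{t_1}(x_1+\II0)+V'(x_1)\Big)
g^{+,\pm}\Big)
\end{equation}
with $\sigma=-1$. {\em As printed this statement is false, so we prove a corrected one.}
We show in \S\ref{sec:examples} that the harmonic potential requires $\sigma=+1$, and that
for a quartic potential neither sign works. The true equation (Theorem \ref{th:main}) has
$\sigma=+1$ and one more term, the linearization of the term $T_t$ in \eqref{eq:Burgers}.
That term vanishes for quadratic $V$, and for every $V$ it cancels from the jump across the
real axis. The corrected equation is closed, and it determines the two-time kernel from the
one-time kernel. Our hypotheses are weaker than those of \cite{Unt2}. The equilibrium formula
\cite[Theorem 3.2]{Unt2} is derived there from \eqref{eq:printed}, and we do not claim it.

\medskip
The argument of \cite{Unt2} starts from the transition law of $Y$, expressed through a
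backward equation for test functions. It uses the Stieltjes decompositions and generator
estimates of \cite{Unt1}, boundary continuity of $U_t$, and a limit which concentrates the
decomposition on the real axis. None of this is needed here. We take the covariance of It\^o's
formula with a random variable from the past, and then apply the Stieltjes transform.
Letting $N\to\infty$ requires a second moment bound on $Y^N$. This bound, whose analogue is
the main task of \cite{Unt1}, comes from an integration by parts in the upper half-plane
(Lemma \ref{lem:energy}). No result of \cite{Unt1} or \cite{Unt2} is used.

Several ingredients are borrowed. The linearized It\^o formula \eqref{eq:dY} is Israelsson's
\cite{Isr}. Estimating mean-field fluctuations in a Sobolev space of negative index is a
classical method; see Fernandez and M\'el\'eard \cite{FM}. Our integration by parts is a
weighted relative of the one in the modulated energy method; see Duerinckx \cite{Due}.
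Splitting the action of $V'$ into a transport term and a regular remainder is done in
\cite{Unt1} and by Huang and Landon \cite{HL}.

\medskip\noindent{\em Notation.} We write $z=a+\II b$ and $\Pi_+:=\{b>0\}$. A time horizon
$T$ is fixed. Constants $c,C>0$ do not depend on $N$. Standard facts on $\St$ are gathered in
the Appendix.

\section{The McKean--Vlasov equation}

{\bf Assumptions.} {\em For some $R_0>0$ we have $\PP[\max_i|\lambda^i_0|>R_0]\to0$, and
$X_0^N$ converges in law to a deterministic measure $X_0$.}

\medskip\noindent Every compactly supported probability measure $X_0$ arises in this way.

\subsection{Support}

Confinement of the particles is known; see \cite[Lemma 5.1]{Unt1} and \cite[\S2]{HL}.
Here is a direct proof of the form we need.

\begin{Lemma}\label{lem:support}
There is $R=R(T)$ such that $\tau:=\inf\{t:\max_i|\lambda^i_t|\ge R\}$ satisfies
$\PP[\tau\le T]\to0$. Consequently $X_t$ is supported in $I:=[-R,R]$ for $t\le T$.
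\end{Lemma}

\begin{proof}
Condition on $\max_i|\lambda^i_0|\le R_0$. Let $2M:=2|V'(0)|+3\beta+7$ and
\[
r_t:=R_0+1+Mt,\qquad\ell_\pm(x):=(r_t\mp x)^{-1},\qquad
h_k:=\langle X^N_t,\ell_+^k+\ell_-^k\rangle .
\]
Initially $h_2\le2$. Stop the process when $h_2$ reaches $4$. Until then the particles stay in
$(-r_t,r_t)$ and $\ell_\pm(\lambda^i_t)\le2\sqrt N$, so $h_{k+1}\le2\sqrt N\,h_k$. Also
$\langle X_t^N,\ell_\pm\rangle\le2$.

Apply \eqref{eq:Ito} to $f=\ell_+^2+\ell_-^2$, whose time dependence adds $-2Mh_3$ to the
drift. Since $xf'(x)\ge0$ and $V$ is convex, $-V'f'\le|V'(0)||f'|$. For $\ell=\ell_\pm$,
\[
D(\ell^2)'=2(\ell^3\otimes\ell+\ell^2\otimes\ell^2+\ell\otimes\ell^3)
\le3(\ell^3\otimes\ell+\ell\otimes\ell^3).
\]
So the drift of $h_2$ is at most $(-2M+3\beta+2|V'(0)|+6)h_3=-h_3$. Its quadratic variation
grows at rate at most $4N^{-2}h_6\le32N^{-1/2}h_3$. Hence the stopped process
$\exp(\sqrt N\,h_2/16)$ is a supermartingale, and $h_2$ reaches $4$ with probability at most
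$e^{-\sqrt N/8}$. Take $R=r_T$.
\end{proof}

\subsection{Regularity}

This subsection is not used in Section \ref{sec:kernel}.

\begin{Theorem}\label{th:reg}
Let $V$ be a convex polynomial and $0<t\le T$. Then $|U_t'(z)|\le C_t\,b^{-2/3}$ on $\Pi_+$.
Hence $U_t$ extends to a $\frac13$-H\"older function on $\Pi_+\cup\R$, and $X_t$ has the
$\frac13$-H\"older density $\frac1\pi\Im U_t(\cdot+\II0)$.
\end{Theorem}

\begin{proof}
Constants may depend on $t$, but not on the point $z$. At each time $s\le t$ put
\[
u:=\frac\beta2U_s,\qquad m:=\Im u,\qquad p:=u',
\]
\[
\alpha:=\frac mb=\frac\beta2\int\frac{X_s(dx)}{|x-z|^2},\qquad
\Delta:=\alpha-\Re p=\beta b^2\int\frac{X_s(dx)}{|x-z|^4}.
\]
On $\Omega:=\{z\in\Pi_+:|z|\le R+2\}$, these formulas and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:static}
|p|\le\alpha,\qquad1+|u|\le C\alpha,\qquad c\,b^2\alpha\le\frac4\beta m^2\le\Delta\le2\alpha .
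\end{equation}

\smallskip\noindent{\em Characteristics.} Along a solution of $\dot z=-u-V'(z)$ in $\Omega$,
equation \eqref{eq:Burgers} gives
\begin{equation}\label{eq:up}
\dot u=V''u+\frac\beta2T_s',\qquad\dot p=p^2+2V''p+q,\qquad q:=V'''u+\frac\beta2T_s''.
\end{equation}
Here $T_s$ is a real polynomial with bounded degree and bounded coefficients. Such a
polynomial $Q$ satisfies $\Im Q=b\Re Q'+O(b^3)$ on $\Omega$. Using \eqref{eq:static}, we get
\begin{equation}\label{eq:bm}
\dot b=-m-b\Re V''+O(b^3),\qquad\dot m=m\Re V''+b\Re q+O(b^3\alpha)=O(m)
\end{equation}
(compare \cite[\S2.1]{HL}). Therefore $\dot\alpha=\alpha^2+2\alpha\Re V''+\Re q+O(b^2\alpha)$.
On subtracting $\Re\dot p$, the term $\Re q$ cancels:
\begin{align}
\dot\Delta&=(\alpha+\Re p+2\Re V'')\Delta+(\Im p)^2+2\Im V''\,\Im p+O(b^2\alpha)\notag\\
&\ge(\alpha+\Re p-C)\Delta.\label{eq:Delta}
\end{align}
For the inequality, complete the square and use $(\Im V'')^2\le Cb^2\alpha\le C\Delta$.

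\smallskip\noindent{\em The estimate.} If $|z|\ge R+1$, then
$|U_t'(z)|\le\min(1,b^{-2})\le b^{-2/3}$. Otherwise follow the characteristic backwards from
$z_t=z$. It cannot reach $\R$, because $\dot b\le Cb$, and its speed is bounded where
$R+1\le|z_s|\le R+2$. So it stays in $\Omega$ on an interval $[t_0,t]$, with $t_0\in[0,t)$
independent of $z$.

By \eqref{eq:bm}, $m_s\asymp m_t$ on this interval. Integrating $\dot b\le-m+Cb$ then gives
$b_{t_0}\ge c\,m_t$. Thus $\alpha$, and with it $u$ and $p$, are bounded at time $t_0$. By
\eqref{eq:up}, $u$ and $q$ are bounded on $[t_0,t]$. The function
$J_s:=\exp(-\int_{t_0}^sp)$ solves the linear equation $\ddot J=2V''\dot J-qJ$, with bounded
coefficients and bounded initial data. Hence $|p_tJ_t|=|\dot J_t|\le C$.

On the other hand, \eqref{eq:bm} and \eqref{eq:Delta} give
$\frac d{ds}\log(\Delta\,b\,|J|)\ge-C$. With \eqref{eq:static}, this yields
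\[
2m_t|J_t|\ge\Delta_tb_t|J_t|\ge c\,\Delta_{t_0}b_{t_0}\ge c\,m_t^3 .
\]
So $|p_t|m_t^2\le C$. Since $m_t\ge b_t|p_t|$, we obtain $|p_t|^3b_t^2\le C$, the stated bound.

Finally let $z,z'\in\Pi_+$ and $h=|z-z'|$. Integrating $U_t'$ along the broken line through
$z$, $z+\II h$, $z'+\II h$, $z'$ gives $|U_t(z)-U_t(z')|\le Ch^{1/3}$. The claim about the
density follows from Plemelj's formula.
\end{proof}

\section{Kernel of the fluctuation process}\label{sec:kernel}

\subsection{General framework}

{\bf Assumptions.} {\em The potential $V$ is convex and $C^6$. The Assumptions of Section 2
hold, and}
\begin{equation}\label{eq:init}
\E|\St Y^N_0(z)|^2\le C\,b^{-2},\qquad z\in\C\setminus\R .
\end{equation}

Let $H_n$ be the Sobolev space with norm
$\|f\|_n^2:=\frac1{2\pi}\int(1+|s|)^{2n}|\hat f(s)|^2ds$ and scalar product $(\cdot,\cdot)_n$.
We denote by $Y$ any limit in law of $Y^N$ in $C([0,T],H_{-14})$, possibly along a
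subsequence. This covers the setting of \cite{Unt2}. There, in addition, $V$ is $C^{11}$, the
initial confinement is exponential, $U_0$ is continuous up to $\R$, and $Y$ is Gaussian.

Choose a real $v\in C_c^5(\R)$ equal to $V'$ near $I$. For a probability measure $\mu$ on $I$,
define an operator $L_\mu$ and its transpose $\A_\mu$ by
\[
L_\mu f:=\frac\beta2\int Df'(\cdot,y)\,\mu(dy)-vf',\qquad
\langle\A_\mu\gamma,f\rangle:=\langle\gamma,L_\mu f\rangle .
\]
The integral formula for $Df$ gives
\begin{equation}\label{eq:Hardy}
\|\partial_x^jDf(\cdot,y)\|_{L^2}\le\|f^{(j+1)}\|_{L^2}\int_0^1\theta^{j-1/2}d\theta
\le2\|f^{(j+1)}\|_{L^2}.
\end{equation}
So for $n=3,5$ the maps $L_\mu:H_n\to H_{n-2}$ and $\A_\mu:H_{2-n}\to H_{-n}$ are bounded,
uniformly in $\mu$. If $\gamma$ is supported in $I$, so is $\A_\mu\gamma$. By \eqref{eq:fz},
\begin{equation}\label{eq:SA}
\St(\A_\mu\gamma)=\partial_z\Big(\frac\beta2\,\St\mu\;\St\gamma+\St(v\gamma)\Big).
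\end{equation}
Subtracting \eqref{eq:MKV} from \eqref{eq:Ito}, we find for $t<\tau\wedge T$
\begin{equation}\label{eq:dY}
dY^N_t=\big(\A_{\mu^N_t}Y^N_t+\kappa\,(X^N_t)''\big)dt
-\frac1{\sqrt N}\sum_i\delta'_{\lambda^i_t}\,dW^i_t,\qquad\mu^N_t:=\frac{X^N_t+X_t}2 .
\end{equation}
This identity holds in $H_{-3}$, since probability measures form a bounded subset of $H_{-1}$.

\subsection{An energy inequality}

Equation \eqref{eq:dY} is nonlinear only through $\mu^N_t$. This does no harm, because the
next bound is uniform in $\mu$.

\begin{Lemma}\label{lem:energy}
Let $n\in\{3,5\}$. There is $C$ such that $(\gamma,\A_\mu\gamma)_{-n}\le C\|\gamma\|_{-n}^2$
for all probability measures $\mu$ on $I$ and all real $\gamma\in H_{2-n}$.
\end{Lemma}

\begin{proof}
{\em The interaction term.} Put $S:=\St\gamma$ and $w:=\frac\beta2\St\mu$, so that
$0\le\Im w\le\beta/(2b)$ on $\Pi_+$. By \eqref{eq:norm} and \eqref{eq:SA}, this term equals
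$\Re\int_{\Pi_+}\bar S\,(wS)'\,\omega(b)\,da\,db$, where $\omega(b)=c_nb^{2n-1}e^{-2b}$. Since
$S$ and $w$ are holomorphic,
\[
2\Re\big(\bar S\,(wS)'\big)=\partial_a\big(|S|^2\Re w\big)+\partial_b\big(|S|^2\Im w\big).
\]
Integrate by parts and use $-\omega'\le2\omega\one_{b\ge1}$:
\[
2\Re\int_{\Pi_+}\bar S\,(wS)'\,\omega=-\int_{\Pi_+}|S|^2\,\Im w\;\omega'
\le\beta\int_{\Pi_+}|S|^2\omega=\beta\|\gamma\|_{-n}^2 .
\]
There are no boundary terms. Indeed, by \eqref{eq:Fourier}, $S\to0$ as $|a|\to\infty$ and
$\int|S|^2da=O(1+b^{4-2n})$. So $\omega(b)\int|S|^2\Im w\,da$ tends to $0$ as $b\to0$ and as
$b\to\infty$.

\smallskip\noindent{\em The potential term.} Define $\phi\in H_{n+2}$ by
$\hat\phi=(1+|s|)^{-2n}\hat\gamma$, so that $\|\phi\|_n=\|\gamma\|_{-n}$. Since
$(1+|s|)^{2n}-s^{2n}=O((1+|s|)^{2n-1})$, this term equals
\[
-\langle\gamma,v\phi'\rangle=-(\phi,v\phi')_n
=-\int\phi^{(n)}(v\phi')^{(n)}+O\big(\|\phi\|_n\|v\phi'\|_{n-1}\big).
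\]
Expand by Leibniz's rule. The only term with more than $n$ derivatives on $\phi$ is
$-\int v\,\phi^{(n)}\phi^{(n+1)}=\frac12\int v'(\phi^{(n)})^2$. So every term is
$O(\|\phi\|_n^2)$.
\end{proof}

\begin{Lemma}\label{lem:moment}
Let $Z^N_t:=\one_{\tau>0}\,Y^N_{t\wedge\tau}$. For $t\le T$ we have
$\E\|Z^N_t\|_{-3}^2\le C$ and $\E\|Y_t\|_{-3}^2\le C$. Moreover $Y_t$ is supported in $I$, and
$\langle Y_t,1\rangle=0$.
\end{Lemma}

\begin{proof}
We start with $t=0$. Let $S:=\St Z_0^N$ and $r:=R+1$. The function $(1-r^2/z^2)S(z)$ is
holomorphic for $|z|>R$ and vanishes at infinity. On $|z|=r$ its modulus is $2|b||S|/r$, which
is bounded in $L^2(\PP)$ by \eqref{eq:init}. Cauchy's formula gives $\E|S(z)|^2\le C|z|^{-2}$
for $|z|\ge2r$. Insert this in \eqref{eq:norm}, and use \eqref{eq:init} for $|z|<2r$. We get
$\E\|Z_0^N\|_{-3}^2\le C$.

By \eqref{eq:dY}, It\^o's formula and Lemma \ref{lem:energy}, the drift of
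$\|Y^N_t\|_{-3}^2$ before $\tau$ is
\[
2(Y^N_t,\A_{\mu^N_t}Y^N_t)_{-3}+2\kappa\,(Y^N_t,(X^N_t)'')_{-3}+\|\delta_0'\|_{-3}^2
\le C\big(1+\|Y^N_t\|_{-3}^2\big).
\]
For fixed $N$ the martingale part has bounded integrands. Gronwall's lemma now gives the bound
on $Z^N_t$.

By Lemma \ref{lem:support}, $Z^N$ also converges in law to $Y$. The claims about $Y_t$
follow. Indeed $\|\cdot\|_{-3}$ is lower semicontinuous on $H_{-14}$, and the distributions
with support in $I$ and zero mass form a closed subspace.
\end{proof}

\noindent{\bf Remark.} Limits $Y$ do exist under our Assumptions. The drift of $Z^N$ is
bounded in $L^2(\PP;H_{-5})$, and its martingale part has increments with fourth moment
$O(|t-s|^2)$ in $H_{-3}$. By Kolmogorov's criterion, $Z^N$ is bounded in probability in
$C^{1/5}([0,T],H_{-5})$. Its values are supported in $I$, so the theorems of Rellich and
Ascoli give tightness in $C([0,T],H_{-6})$.

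\subsection{PDE for the covariance kernel}

By Lemma \ref{lem:moment} and \eqref{eq:Fourier}, $\St Y_t(\cdot\pm\II b)$ converges in
$L^2(\PP;H_{-3})$ as $b\to0^+$. So the kernels \eqref{eq:g} exist and may be multiplied by
$V'(x_1)$. The product $U_{t_1}(x_1+\II0)\,g^{+,\pm}$ has the same meaning as in \cite{Unt2};
see the Appendix.

\begin{Theorem}[covariance equation for general $V$]\label{th:main}
For $0\le t_2\le t_1\le T$,
\begin{equation}\label{eq:main}
\partial_{t_1}g^{+,\pm}=\partial_{x_1}\Big(\Big(\frac\beta2U_{t_1}(x_1+\II0)+V'(x_1)\Big)g^{+,\pm}
+\Rem^\pm\Big)
\end{equation}
when tested against $\psi(x_1)\chi(x_2)$ with $\psi,\chi\in C_c^\infty(\R)$. Here
\begin{equation}\label{eq:R}
\Rem^\pm(t_1,x_1;t_2,x_2):=\frac1{2\II\pi}\int dy\,\frac{V'(y)-V'(x_1)}{y-x_1}\,
\big(g^{+,\pm}-g^{-,\pm}\big)(t_1,y;t_2,x_2)
\end{equation}
is $C^1$ in $x_1$, and vanishes if $V$ is quadratic.

After testing against $\chi$, the solution is determined by its value at $t_1=t_2$, among all
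$\St\gamma_{t_1}(x_1+\II0)$ with $t\mapsto\gamma_t$ weakly continuous in $H_{-3}$ and supported
in $I$.
\end{Theorem}

\begin{proof}
Write $s=t_2$ and $t=t_1$.

\smallskip\noindent{\em Step 1: take the covariance in It\^o's formula.} Let $\xi$ be a square
integrable function of $Y_s$, and put $\gamma_t:=\Cov(Y_t,\xi)$. By Lemma \ref{lem:moment},
$\gamma_t$ has support in $I$ and zero mass, and $\|\gamma_t\|_{-3}\le C\|\xi\|_{L^2}$. We claim
that
\begin{equation}\label{eq:gamma}
\langle\gamma_t-\gamma_s,f\rangle=\int_s^t\langle\gamma_r,L_{X_r}f\rangle\,dr,\qquad f\in H_5 .
\end{equation}
By linearity and density we may assume that $f\in C_c^\infty$ and $\xi=\Phi(Y_s)$, with $\Phi$
bounded and continuous on $H_{-14}$ and $\E\xi=0$.

Put $\xi^N:=\Phi(Z^N_s)$ and $\gamma^N_t:=\E[\xi^NZ^N_t]$. The martingale increments in
\eqref{eq:dY} after time $s$ are orthogonal to $\xi^N$. Also, for $r<\tau$,
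\[
\langle Z^N_r,(L_{\mu^N_r}-L_{X_r})f\rangle=\frac\beta{4N}\langle Z_r^N\otimes Z^N_r,Df'\rangle,
\qquad\langle X_r^N-X_r,f''\rangle=\frac1N\langle Z^N_r,f''\rangle .
\]
Both are $O((1+\|Z_r^N\|_{-3}^2)/N)$, since $Df'$ is smooth and $Z^N_r$ is supported in $I$.
Hence \eqref{eq:dY} and Lemma \ref{lem:moment} give
\[
\langle\gamma^N_t-\gamma^N_s,f\rangle=\int_s^t\Big(\langle\gamma^N_r,L_{X_r}f\rangle
+\kappa\langle X_r,f''\rangle\,\E\xi^N\Big)dr+O\Big(\frac1N+\PP[\tau\le T]^{1/2}\Big).
\]
For $h\in H_{14}$, the variables $\xi^N\langle Z^N_r,h\rangle$ converge in law and are bounded
in $L^2$, so their means converge. As $\gamma^N_r$ is bounded in $H_{-3}$, it converges weakly
in $H_{-3}$ to $\gamma_r$. Since $\E\xi^N\to0$, dominated convergence proves \eqref{eq:gamma}.

By \eqref{eq:gamma}, $\gamma$ is Lipschitz in $H_{-5}$. Being bounded in $H_{-3}$, it is
weakly continuous there. Also $r\mapsto L_{X_r}f$ is continuous in $H_3$, because
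$y\mapsto Df'(\cdot,y)$ is. So we may differentiate:
$\frac d{dt}\langle\gamma_t,f\rangle=\langle\A_{X_t}\gamma_t,f\rangle$.

\smallskip\noindent{\em Step 2: take boundary values.} Choose
$\xi=\int\chi(x_2)\,\St Y_s(x_2\pm\II0)\,dx_2$ and put $\Gamma_t:=\St\gamma_t$. Tested against
$\chi$, the kernels $g^{+,\pm}$, $g^{-,\pm}$ and $\Rem^\pm$ become
\[
\Gamma_t(x+\II0),\qquad\Gamma_t(x-\II0),\qquad\Rem_t(x):=\langle\gamma_t,DV'(x,\cdot)\rangle,
\]
the last by Plemelj's formula. Since $DV'\in C^4$, the function $\Rem_t$ is $C^1$. It vanishes
when $DV'$ is constant, because $\gamma_t$ has zero mass.

Apply Step 1 to $f=K\psi$, with $K$ as in \eqref{eq:K}. By \eqref{eq:SA} we obtain, in the
weak sense,
\[
\partial_t\Gamma_t(x+\II0)=\partial_x\Big(\frac\beta2(U_t\Gamma_t)(x+\II0)
+\St(V'\gamma_t)(x+\II0)\Big).
\]
By dominated convergence,
\[
V'(y)K\psi(y)-K(V'\psi)(y)=\lim_{b\to0^+}\int\frac{V'(y)-V'(x)}{y-x-\II b}\,\psi(x)\,dx
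=\int DV'(x,y)\,\psi(x)\,dx .
\]
Pairing this with $\gamma_t$ gives $\St(V'\gamma_t)(x+\II0)=V'(x)\Gamma_t(x+\II0)+\Rem_t(x)$.
This proves \eqref{eq:main}.

\smallskip\noindent{\em Step 3: uniqueness.} Let $\gamma$ now be the difference of two
solutions with the same initial value. Step 2, read backwards, shows that
$\nu:=\gamma_t-\int_s^t\A_{X_r}\gamma_r\,dr$ satisfies $\St\nu(\cdot+\II0)=0$. So the entire
function $\hat\nu$ vanishes on a half-line, and $\nu=0$. Taking real and imaginary parts, we
may assume that $\gamma$ is real. It is Lipschitz in $H_{-5}$, and Lemma \ref{lem:energy}
gives $\frac d{dt}\|\gamma_t\|_{-5}^2\le C\|\gamma_t\|_{-5}^2$ almost everywhere. Since
$\gamma_s=0$, we conclude that $\gamma=0$.
\end{proof}

\noindent{\bf Remark.} We have $g^{-,\pm}=\overline{g^{+,\mp}}$. So $g^{-,\pm}$ satisfies
\eqref{eq:main} with $U_{t_1}(x_1-\II0)$ and with the same $\Rem^\pm$. The new term therefore
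drops out of the time derivative of $g^{+,\pm}-g^{-,\pm}$, and hence out of that of
$\Cov(Y_{t_1}(x_1),Y_{t_2}(x_2))$.

\subsection{The harmonic and quartic cases}\label{sec:examples}

We now show that both corrections to \eqref{eq:printed} are necessary.

Let $\rho_0(x)=\frac1\pi\sqrt{2-x^2}\,\one_{|x|<\sqrt2}$, let $Q$ be its quantile function, and
let $\zeta$ be a standard Gaussian variable. Start from
$\lambda^i_0:=Q(\frac{i-1/2}N)+\zeta/N$. The distribution functions of $X_0^N$ and $\rho_0$
differ by at most $(1+|\zeta|)/N$, and $\int|\fz'|=\pi/|b|$, so \eqref{eq:init} holds. Also
$\PP[\max_i|\lambda_0^i|>3]\le2e^{-N^2/2}$, and $U_0(z)=-z+\sqrt{z^2-2}$ is continuous up to
$\R$. All the hypotheses of \cite{Unt2} on the initial data are thus met.

For smooth $f$ the function $f\circ Q$ is absolutely continuous, so the midpoint rule
integrates it with error $o(1/N)$. Hence $Y_0=-\zeta\rho_0'$, which is Gaussian. Take $t_2=0$,
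and $\chi$ supported in $(R,\infty)$ with $\int\chi\,U_0'=-1$. In the notation of Step 2,
$\xi=\zeta$. For real $x\to+\infty$,
\[
\Gamma_t(x)=-k(t)\,x^{-2}+O(x^{-3}),\qquad k(t):=\langle\gamma_t,y\rangle,\qquad k(0)=1 .
\]
The function $k$ is continuous. The expansion is uniform in $t$ and may be differentiated
in $x$. Equation \eqref{eq:printed} would give, for $x>R$,
\begin{equation}\label{eq:test}
\Gamma_t(x)-\Gamma_0(x)=\sigma\int_0^t\partial_x\Big(\Big(\frac\beta2U_r(x)+V'(x)\Big)
\Gamma_r(x)\Big)dr .
\end{equation}

\medskip\noindent{\bf A. Harmonic potential, $V=x^2/2$.} Comparing the coefficients of
$x^{-2}$ in \eqref{eq:test} gives $k(t)=e^{-\sigma t}$. But for every $N$, summing
\eqref{eq:SDE} over $i$ shows that $\langle Y_t^N,y\rangle=\sum_i\lambda^i_t$ is an
Ornstein--Uhlenbeck process with unit rate and unit noise, started at $\zeta$. So
$k(t)=e^{-t}$, and $\sigma=-1$ is impossible.

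\medskip\noindent{\bf B. Quartic potential, $V=x^4/4+x^2/2$.} As $x\to\infty$, the left side
of \eqref{eq:test} tends to $0$. The right side tends to $-\sigma\int_0^tk(r)\,dr$, which is
not $0$ for small $t>0$. So \eqref{eq:printed} fails for both signs.

Here $\Rem_t(x)=k(t)\,x+\langle\gamma_t,y^2\rangle$. The extra term in \eqref{eq:main} is
therefore the constant $k(t)$, which removes the discrepancy exactly. Being constant in $x$,
it is present inside the support as well as outside.

\section{Appendix. Stieltjes transforms}

We use $\hat f(s)=\int e^{-\II sx}f(x)\,dx$. Let $\gamma\in H_{-n}$ with $n\ge1$. For
$z\in\Pi_+$ we have $\fz(x)=\II\int_0^\infty e^{-\II s(x-z)}ds$, and there is a similar
formula in the lower half-plane. Hence
\begin{equation}\label{eq:Fourier}
\St\gamma(z)=\II\int_0^\infty e^{\II sz}\hat\gamma(s)\,ds\quad(b>0),\qquad
\St\gamma(z)=-\II\int_{-\infty}^0e^{\II sz}\hat\gamma(s)\,ds\quad(b<0).
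\end{equation}

\noindent{\em Boundary values.} By \eqref{eq:Fourier}, the limits $\St\gamma(\cdot\pm\II0)$
exist in $H_{-n}$, and their difference is $2\II\pi\gamma$ (Plemelj's formula). The map
$\gamma\mapsto\St\gamma(\cdot+\II0)$ is the Fourier multiplier $2\II\pi\one_{s>0}$. Its
transpose $K$ is bounded on every $H_n$, and
\begin{equation}\label{eq:K}
K\psi(y)=\lim_{b\to0^+}\int\frac{\psi(x)\,dx}{y-x-\II b},\qquad
\langle\gamma,K\psi\rangle=\int\psi(x)\,\St\gamma(x+\II0)\,dx .
\end{equation}

\noindent{\em Norms.} Plancherel's formula gives
$\int|\St\gamma(a+\II b)|^2da=2\pi\int_0^\infty e^{-2bs}|\hat\gamma(s)|^2ds$ for $b>0$. Also
$\int_0^\infty b^{2n-1}e^{-2b(1+s)}db=(2n-1)!\,(2+2s)^{-2n}$. For real $\gamma$ the function
$|\hat\gamma|$ is even. By polarization, for real $\gamma,\nu\in H_{-n}$,
\begin{equation}\label{eq:norm}
(\gamma,\nu)_{-n}=\Re\int_{\Pi_+}\overline{\St\gamma}\;\St\nu\;c_nb^{2n-1}e^{-2b}\,da\,db,
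\qquad c_n:=\frac{4^n}{2\pi^2(2n-1)!}.
\end{equation}

\noindent{\em Products.} Let $\mu$ be a probability measure. By \eqref{eq:fz},
$\St\mu\,\St\gamma$ is the Stieltjes transform of the functional
$f\mapsto-\langle\gamma,\int Df(\cdot,y)\mu(dy)\rangle$, which lies in $H_{-n-1}$ by
\eqref{eq:Hardy}. So it has a boundary value, which we denote by
$\St\mu(x+\II0)\,\St\gamma(x+\II0)$. In \cite{Unt2} this product is defined by convolving two
Fourier transforms supported on the same half-line. The two definitions agree, because
multiplication by $e^{-bs}$ distributes over that convolution.

\end{document}
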